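\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{stheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\T}{{\mathsf T}}

\title{Relaxed Locally Correctable Codes without Proofs of Proximity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relaxed locally correctable code (RLCC) lets one recover any bit of a codeword by reading a few bits of a corrupted copy, with the option of aborting if corruption is noticed. Asadi and Shinkar proved that there are binary $O(q)$-query RLCCs with constant distance and decoding radius that encode $K$ bits using $q^{O(q^2)}\cdot K^{1+O(1/q)}$ bits. Their proof relies on correctable canonical PCPs of proximity, which in turn rely on the PCP theorem and on an earlier RLCC of polynomial length.

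We give a short proof that uses no PCPs and no earlier RLCC. Apart from the Schwartz--Zippel lemma, the only result we quote is the classical line--point low-degree test. The code is binary and linear from the outset, and each of its bits is a bilinear expression in the coefficients of a univariate restriction of the message polynomial. The factor $q^{O(q^2)}$ also improves to $q^{O(q)}$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A \emph{locally decodable code} (LDC) \cite{KT00} allows each message bit to be recovered from a few queries to a noisy codeword. A \emph{locally correctable code} allows the same for each bit of the codeword. No constant-query construction of polynomial length is known for either notion.

The situation changes if the algorithm may abort on words that are not codewords. This gives the \emph{relaxed} LDCs (RLDCs) of Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan \cite{BGHSV06}, and the \emph{relaxed locally correctable codes} (RLCCs) of Gur, Ramnarayan and Rothblum \cite{GRR20}. The corrector of an RLCC gets a position $j$ and oracle access to a word $w$, and must meet two requirements.
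\begin{description}
\item[Completeness:] On a codeword $w$ it always returns $w_j$.
\item[Relaxed correcting:] On a word close to a codeword $c$, it returns $c_j$ or the abort symbol $\bot$ with probability at least $2/3$.
\end{description}
Asadi and Shinkar \cite{AS21} showed that $O(q)$ queries are achievable at block length $q^{O(q^2)}\cdot K^{1+O(1/q)}$. Their construction uses probabilistically checkable proofs of proximity (PCPPs), as do all constant-query RLCCs of polynomial length that we know of. The proofs are part of the codeword, so they must themselves be made unique and correctable, and much of the work goes into that. We prove their theorem without PCPPs.

\begin{stheorem}[Main Theorem]\label{thm:main}
For all integers $q\ge2$ and $K\ge1$ there is a linear code $C\colon\Bits^K\to\Bits^N$ of relative distance at least $1/4$ that is an $O(q)$-query RLCC with decoding radius $1/24$, where
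\[
N\le q^{O(q)}\cdot K^{1+O(1/q)} .
\]
All implied constants are absolute.
\end{stheorem}

\begin{remark}
For $q=1$ one can use the code for $q=2$. A linear code can be made systematic, so $C$ is also an RLDC. Like the main theorem of \cite{AS21}, Theorem~\ref{thm:main} asserts existence. Unlike their construction, ours makes one random choice, a list of evaluation points, which is good with high probability (Lemma~\ref{lem:points}).
\end{remark}

\subsection{Related works}

\paragraph{RLDC and RLCC constructions:}
Constant-query RLCCs of polynomial length first appeared in \cite{GRR20}. Chiesa, Gur and Shinkar \cite{CGS20} reached length $K^{1+O(1/\sqrt q)}$ by composing a random walk on a tensor code with correctable canonical PCPPs. These are built from the canonical PCPPs of \cite{DGG19,Par20} and an RLCC of polynomial length. The closest work to ours is \cite{AS21}, which keeps these PCPPs and walks on planes defined using a subfield. It gives separate correctors for polynomial symbols and proof symbols, and obtains a binary code by a further concatenation.

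Goldreich \cite{Gol24} observed that the RLDC of \cite{BGHSV06} already has length $K^{1+O(1/q)}$. That code uses PCPPs, and its decoder recovers only message bits. PCP techniques also underlie the separation of $3$-query RLDCs from LDCs in \cite{GMWZ25}. At constant rate, Kumar and Mon \cite{KM24} derived RLCCs with polylogarithmic query complexity from locally testable codes.

\paragraph{Ideas that we borrow:}
The walk along axis-parallel lines of a tensor code is from \cite{GRR20,CGS20}. Our \emph{checkable} codes combine local testing with relaxed correction, a combination also central to \cite{KM24}, and they take the role of the correctable PCPPs of \cite{CGS20}. Encoding a polynomial by its restrictions to lines goes back to \cite{RS96,ALMSS98}. We then rewrite each restriction as a bilinear form. This is the two-digit case of the set-multilinear encoding that Amireddy, Behera, Srinivasan, Sudan and Willumsgaard \cite{ABSSW26} use in their simple proof of the PCP theorem, and their encoding is the closest relative of our inner code. Lemma~\ref{lem:blr} is the linearity test of \cite{BLR93}, with the majority argument due to Coppersmith. Random puncturing was used to shorten locally testable codes in \cite{GS06}. Our contribution is an arrangement of these tools in which no proof of proximity is needed and a single corrector handles every bit.

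\paragraph{Lower bounds:}
Gur and Lachish \cite{GL21} proved the first polynomially superlinear lower bound for constant-query RLDCs. Goldberg, Gur and Saraogi proved $N\ge K^{1+\Omega(1/q)}$, first for linear codes \cite{GGS25} and then in general \cite{GGS26}. So for constant $q$ the exponent in Theorem~\ref{thm:main} has the best possible form.

\subsection{Organization}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} proves two general lemmas, on composition and on random walks. Section~\ref{sec:inner} uses them to build the inner code, and Section~\ref{sec:outer} uses them once more to prove Theorem~\ref{thm:main}.

\section{Proof overview}\label{sec:overview}

Our corrector only ever returns $w_j$ or $\bot$. What we need, then, is a test that rejects with constant probability when $w_j$ is wrong. The code has two parts.
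\begin{description}
\item[The inner code:] Let $V$ be the space of polynomials of degree less than $h^2$ in $t\le h$ variables, over a field of size $\Theta(h^6)$, and let $k=\dim V$. We restrict a polynomial to every line, arrange the $h^2$ coefficients of each restriction in an $h\times h$ matrix $G$, and record the bits $\tr(a^\T Gb)$ for all vectors $a,b$. This code $I$ has length $h^{O(h)}$, while $k$ can exceed $h^h$. We show that $I$ is \emph{checkable}: every word, however corrupted, determines a codeword, and any bit that differs from that codeword can be caught with $O(1)$ queries.

\item[The outer code:] Let $m=q$. We choose $n=8mk$ points such that distinct polynomials in $V$ agree on at most a $1/(4m)$ fraction of them. The message is a polynomial in $m$ groups of $t$ variables. For every way of fixing all groups but one to chosen points, we encode the remaining polynomial by $I$.
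\end{description}

The reason no PCPP is needed is that the short code whose tensor power we take is a \emph{puncturing of the inner code}, up to writing field elements in binary. Any codeword of $I$ therefore yields a codeword of the short code, and there is no membership claim left to prove. The long encoding is applied in only one direction at a time, so its overhead $h^{O(h)}$ is paid once rather than $m$ times.

Since $I$ is checkable, we may assume that every block of the received word is a codeword of $I$, though perhaps the wrong one. The test walks from the block containing $j$ to a uniformly random block in $m$ steps, comparing consecutive blocks at a random common point. If the first block is wrong and all compared values agree, then the last block is probably wrong too. But a random block is probably right. Each step costs $O(1)$ queries, and no step needs amplification, because catching a single discrepancy is enough.

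\section{Preliminaries}\label{sec:prelim}

We write $\dist$ for relative Hamming distance, and call $x,y$ \emph{$\tau$-close} if $\dist(x,y)\le\tau$. We identify $\Bits$ with $\F_2$, and a code with its set of codewords. Random choices are uniform and independent unless stated otherwise. The constants in $O(\cdot)$ and $\Omega(\cdot)$ never depend on any parameter.

\subsection{Reed--Muller codes}

By the Schwartz--Zippel lemma, a nonzero polynomial of total degree at most $d$ over $\F$ vanishes on at most a $d/|\F|$ fraction of $\F^t$. We also use the low-degree test of \cite{RS96,ALMSS98}, in the following form.

\begin{theorem}[{\cite[Section 1.2]{FS95}}, with $\epsilon=1/16$]\label{thm:ldt}
There is an absolute constant $\Lambda$ for which the following holds whenever $\F$ is a finite field with $|\F|\ge\Lambda d$. Let $f\colon\F^t\to\F$, and for all $x,y\in\F^t$ let $g_{x,y}$ be a univariate polynomial of degree at most $d$. If
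\[
\eta:=\Pr_{x,y\in\F^t,\ u\in\F}\big[g_{x,y}(u)\ne f(x+uy)\big]\le 1/16,
\]
then $f$ is $2\eta$-close to a polynomial of total degree at most $d$.
\end{theorem}

We may take $\Lambda\ge256$. Throughout, $h\ge2$ and $1\le t\le h$ are integers, $d=h^2-1$, and $\F$ is the field of characteristic $2$ with
\[
\Lambda h^6\le|\F|<2\Lambda h^6 .
\]
In particular, Theorem~\ref{thm:ldt} applies and $d/|\F|\le1/256$. Let $V$ be the space of $t$-variate polynomials over $\F$ of total degree at most $d$, and let $k=\dim V=\binom{d+t}{t}$.

\subsection{Comparing field elements}

Let $\tr\colon\F\to\F_2$ be the trace, a nonzero $\F_2$-linear map. If $z\neq0$, then $\tr(\lambda z)=1$ for exactly half of all $\lambda\in\F$. Hence the maps $a\mapsto\tr(a^\T v)$, for $v\in\F^h$, are distinct. By counting, they are all the $\F_2$-linear functionals on $\F^h$.

A binary word \emph{displays} $z\in\F$ if it holds the bits $\tr(\lambda z)$, $\lambda\in\F$, at designated positions. To \emph{compare} two displayed elements $z,z'$, we pick a fresh random $\lambda$ and reject if $\tr(\lambda z)\ne\tr(\lambda z')$. This takes two queries. It never rejects if $z=z'$, and it rejects with probability $1/2$ otherwise.

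\subsection{Relaxed locally correctable codes}

\begin{definition}[Relaxed LCC]
A code $C\subseteq\Bits^N$ is a \emph{$q$-query RLCC with decoding radius $\tau$} if there is a randomized algorithm $D$, making at most $q$ queries, such that for all $c\in C$ and $j\in[N]$:
\begin{enumerate}
\item $D^c(j)=c_j$ with probability $1$;
\item if $w$ is $\tau$-close to $c$, then $\Pr[D^w(j)\in\{c_j,\bot\}]\ge2/3$.
\end{enumerate}
\end{definition}

A \emph{test for $C$} is a randomized algorithm that gets a position $j$, queries a word $w$ non-adaptively, and accepts or rejects. It must always accept when $w\in C$. We say that the test \emph{$\epsilon$-separates $w$ from $c$} if, on oracle $w$, it rejects with probability at least $\epsilon$ for every $j$ with $w_j\ne c_j$.

\begin{definition}[Checkable code]\label{def:checkable}
A code $C\subseteq\Bits^N$ (more precisely, a family of codes) is \emph{checkable} if it has an $O(1)$-query test with this property: for every $w\in\Bits^N$ there is a $c\in C$ such that the test $\Omega(1)$-separates $w$ from $c$.
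\end{definition}

\section{Composition and random walks}\label{sec:tools}

\subsection{Composition}

Consider words made of one or more blocks, each as long as a codeword of some code $I$. Call a word \emph{well-formed} if all its blocks are in $I$. When $I$ is checkable, tests need only be analyzed on well-formed words.

\begin{lemma}[Composition]\label{lem:comp}
Let $I$ be checkable, let $C$ be a code whose codewords are well-formed, and let $A$ be a test for $C$ making at most $q_A\ge1$ queries. Let $\epsilon,\tau\in(0,1)$ be absolute constants.
\begin{enumerate}
\item[(a)] Suppose that $q_A=O(1)$ and that $A$ $\epsilon$-separates each well-formed word from some codeword of $C$. Then $C$ is checkable.
\item[(b)] Suppose that $A$ $\epsilon$-separates $w$ from $c$ whenever $w$ is well-formed and $2\tau$-close to $c\in C$. Then $C$ is an $O(q_A)$-query RLCC with decoding radius $\tau$.
\end{enumerate}
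\end{lemma}

\begin{proof}
Define a test $A^+$ as follows. On input $j$, it runs $A$. It also runs the test of $I$, inside the relevant block, at position $j$, at a random position, and at every position read by $A$. It rejects if any of these runs rejects. This is a test for $C$ with $O(q_A)$ queries.

Given $w$, form a well-formed word $\hat w$ by replacing each block with the codeword of $I$ given by Definition~\ref{def:checkable}. There is a constant $\alpha>0$ such that the test of $I$ rejects with probability at least $\alpha$ wherever $w$ and $\hat w$ differ. We claim that
\begin{equation}\label{eq:comp}
\Pr[A^+\text{ rejects }w\text{ at }j]\ \ge\ \alpha\cdot\max\Big\{\mathbf 1[w_j\ne\hat w_j],\ \dist(w,\hat w),\ \Pr[A\text{ rejects }\hat w\text{ at }j]\Big\}.
\end{equation}
The first two bounds come from the runs at $j$ and at the random position. For the third, fix coins on which $A$ rejects $\hat w$. If $w$ and $\hat w$ agree on all positions read, then $A$ rejects $w$ too. Otherwise, the test of $I$ at a position of disagreement rejects with probability at least $\alpha$.

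For (a), let $c$ be a codeword from which $A$ separates $\hat w$. If $w_j\ne c_j$, then $w_j\ne\hat w_j$ or $\hat w_j\ne c_j$. By \eqref{eq:comp}, $A^+$ rejects with probability at least $\alpha\epsilon$.

For (b), let $w$ be $\tau$-close to $c\in C$, with $w_j\ne c_j$. If $w_j\ne\hat w_j$ or $\dist(w,\hat w)>\tau$, then \eqref{eq:comp} is at least $\alpha\tau$. Otherwise $\hat w$ is $2\tau$-close to $c$ and $\hat w_j\ne c_j$, so \eqref{eq:comp} is at least $\alpha\epsilon$. The corrector repeats $A^+$ a large enough constant number of times. It returns $\bot$ if some repetition rejects, and $w_j$ otherwise.
\end{proof}

\subsection{Consistency along a random walk}

Suppose that each block $\beta$ has a \emph{claimed} function $g_\beta$ and a \emph{true} function $p_\beta$, both from a finite set $X$ to $\F$. Assume that, for each $\beta$, these are either equal or agree on at most a $\gamma$ fraction of $X$.

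A \emph{walk} starts at a fixed block $\beta_0$. Step $i$ picks $\omega_i\in X$ uniformly and independently of the past. It then picks, in any way, a block $\beta_i$ and a point $\omega_i'\in X$ with $p_{\beta_i}(\omega'_i)=p_{\beta_{i-1}}(\omega_i)$. The step is \emph{inconsistent} if $g_{\beta_i}(\omega'_i)\ne g_{\beta_{i-1}}(\omega_i)$.

\begin{lemma}[Errors propagate]\label{lem:walk}
If $g_{\beta_0}\ne p_{\beta_0}$, then for a walk of $r\ge1$ steps,
\[
\Pr[\text{some step is inconsistent}]\ \ge\ 1-r\gamma-\Pr[g_{\beta_r}(\omega_r')\ne p_{\beta_r}(\omega'_r)] .
\]
\end{lemma}

\begin{proof}
Call step $i$ \emph{unlucky} if $g_{\beta_{i-1}}$ and $p_{\beta_{i-1}}$ are different functions that agree at $\omega_i$. Each step is unlucky with probability at most $\gamma$. If no step is unlucky or inconsistent, then by induction on $i=1,\dots,r$,
\[
g_{\beta_i}(\omega'_i)=g_{\beta_{i-1}}(\omega_i)\ne p_{\beta_{i-1}}(\omega_i)=p_{\beta_i}(\omega_i') .
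\]
The claim follows from the case $i=r$ and a union bound.
\end{proof}

\section{Checkable codes for polynomials}\label{sec:inner}

\subsection{Univariate polynomials}

Let $U=\F^h$. A univariate polynomial of degree at most $d=h^2-1$ has a unique expression $g(u)=\sum_{0\le\mu,\nu<h}G_{\mu\nu}u^{\mu+h\nu}$, and every matrix $G\in\F^{h\times h}$ arises this way. Encode $g$ by the table
\[
B(g)=\big(\tr(a^\T Gb)\big)_{a,b\in U} .
\]
This table displays $g(u)$ for every $u\in\F$: the entry at $a=\lambda\cdot(1,u,\dots,u^{h-1})$ and $b=(1,u^h,\dots,u^{h(h-1)})$ is $\tr(\lambda g(u))$.

To check $B$ we use the linearity test, whose proof we include.

\begin{lemma}\label{lem:blr}
Let $W$ be a finite $\F_2$-vector space and let $f\colon U\to W$ be any function. There is an $\F_2$-linear $L\colon U\to W$ such that, for every $x$ with $f(x)\ne L(x)$, at least one of the equations
\begin{equation}\label{eq:blr}
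f(x+y)=f(x)+f(y),\qquad f(y+z)=f(y)+f(z)
\end{equation}
fails with probability at least $1/6$ over $y,z\in U$.
\end{lemma}

\begin{proof}
If the second equation fails with probability at least $1/6$, take $L=0$. Otherwise, fix $x$. The pairs $(x+y,z)$ and $(y,x+z)$ are each uniform, and they have the same sum. With probability more than $2/3$ both satisfy the second equation, and then $f(x+y)+f(y)=f(x+z)+f(z)$. Fixing a suitable $z$ gives a value $L(x)$ that equals $f(x+y)+f(y)$ for more than $2/3$ of all $y$. So if $f(x)\ne L(x)$, the first equation fails for all these $y$. Finally, for any $x,x'$, some $y$ satisfies all three of
\begin{gather*}
L(x)=f(x+y)+f(y),\qquad L(x')=f(x'+x+y)+f(x+y),\\
L(x+x')=f(x+x'+y)+f(y).
\end{gather*}
Adding them shows that $L$ is linear.
\end{proof}

\begin{lemma}\label{lem:B}
The code $B$ is checkable.
\end{lemma}

\begin{proof}
\emph{Linear functionals.} The code $H$ of $\F_2$-linear functionals on $U$ is checkable, by Lemma~\ref{lem:blr} with $W=\F_2$.

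\emph{Bilinear forms.} Let $B'$ be the code of $\F_2$-bilinear forms on $U\times U$. View a word $w$ as having a block $f(b)=w(\cdot,b)$ for each $b\in U$. It is well-formed with respect to $H$ when $f$ maps $U$ into $H$. At a position in block $x$, pick $y,z$ at random, and evaluate the equations \eqref{eq:blr} between functionals at a random $a\in U$. A false equation is detected with probability $1/2$. By Lemma~\ref{lem:blr} with $W=H$, this test $\frac1{12}$-separates a well-formed $w$ from the bilinear form $(a,b)\mapsto L(b)(a)$. So $B'$ is checkable, by Lemma~\ref{lem:comp}(a).

\emph{The subcode $B\subseteq B'$.} Each $w\in B'$ can be written as $w(a,b)=\tr(a^\T L(b))$ with $L\colon U\to U$ additive. It lies in $B$ exactly when $L$ is $\F$-linear, that is, when
\[
w(\lambda a,b)+w(a,\lambda b)=0\qquad\text{for all }\lambda\in\F\text{ and }a,b\in U .
\]
Test this identity at random $\lambda,a,b$. Its left side is $\F_2$-trilinear. If it is not identically zero, then it is nonzero with probability at least $1/8$, as one sees by fixing the arguments one at a time. So the test $\frac18$-separates each $w\in B'\setminus B$ from the zero codeword, and it trivially separates each $w\in B$ from itself. Apply Lemma~\ref{lem:comp}(a) with a single block and inner code $B'$.
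\end{proof}

\subsection{Multivariate polynomials}

For $Q\in V$ and $x,y\in\F^t$, let $Q_{x,y}$ be the univariate polynomial $Q_{x,y}(u)=Q(x+uy)$. The inner code is
\[
I(Q)=\big(B(Q_{x,y})\big)_{x,y\in\F^t} .
\]
It is $\F_2$-linear and has length $|\F|^{2t+2h}=h^{O(h)}$. It displays $Q(x)=Q_{x,0}(0)$ for every $x\in\F^t$.

\begin{lemma}\label{lem:I}
The code $I$ is checkable and has relative distance at least $1/3$.
\end{lemma}

\begin{proof}
If $Q\ne0$, then $Q_{x,y}(0)=Q(x)\ne0$ for at least a $1-d/|\F|$ fraction of the pairs $(x,y)$. If $G\ne0$, then $Gb\neq0$ for at least a $1-1/|\F|$ fraction of all $b$, and for each such $b$ half of the bits $\tr(a^\T Gb)$ equal $1$. So the distance is at least $\frac12(1-\frac1{256})^2>\frac13$.

By Lemmas~\ref{lem:comp}(a) and~\ref{lem:B}, it suffices to give a test that works on words $w=(B(g_{x,y}))_{x,y}$, where the $g_{x,y}$ are arbitrary polynomials of degree at most $d$. Put $f(x)=g_{x,0}(0)$. At a position in block $(x_0,y_0)$, the test makes three comparisons.
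\begin{enumerate}
\item Pick $x,y\in\F^t$ and $u\in\F$ at random, and compare $g_{x,y}(u)$ with $f(x+uy)$.
\item Pick $u_1,u_2\in\F$ and $y_1\in\F^t$ at random, and set $x_1=x_0+u_1y_0$ and $x_2=x_1+u_2y_1$. Compare $g_{x_0,y_0}(u_1)$ with $g_{x_1,y_1}(0)$, and compare $g_{x_1,y_1}(u_2)$ with $f(x_2)$.
\end{enumerate}
Codewords always pass. Let $\eta$ be as in Theorem~\ref{thm:ldt}. If $\eta>1/16$, then item~1 rejects with probability at least $1/32$ at every position, so the test separates $w$ from every codeword.

Otherwise $f$ is $\frac18$-close to some $Q\in V$, and we show that the test separates $w$ from $I(Q)$. If they differ at the given position, then $g_{x_0,y_0}\ne Q_{x_0,y_0}$. Item~2 is a two-step walk through the blocks $(x_0,y_0)$, $(x_1,y_1)$, $(x_2,0)$, with $X=\F$, true functions $Q_{x,y}$ and $\gamma=d/|\F|$. Conditioned on $u_2\ne0$, the point $x_2$ is uniform, so $\Pr[f(x_2)\ne Q(x_2)]\le\frac18+\frac1{|\F|}$. By Lemma~\ref{lem:walk}, some step is inconsistent with probability at least
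\[
1-\frac{2d}{|\F|}-\frac18-\frac1{|\F|}\ \ge\ \frac12 .
\]
The test therefore rejects with probability at least $1/4$.
\end{proof}

\section{The composed code and its local corrector}\label{sec:outer}

\begin{theorem}\label{thm:code}
Let $2\le m\le h$ and $1\le t\le h$, and let $k=\binom{h^2-1+t}{t}$. There is a binary linear code of dimension at least $k^m$, length at most $k^m\cdot h^{O(h)}$ and relative distance at least $1/4$ that is an $O(m)$-query RLCC with decoding radius $1/24$.
\end{theorem}

We first deduce the main theorem, which only requires choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=q$ and $\kappa=K^{1/q}$. Let $h$ be the least integer with $h\ge q$ and $h^h\ge\kappa$. Either $h=q$, or $h\ge3$ and $h^h\le(h-1)^{3(h-1)}<\kappa^3$. In both cases $h^h\le q^q\kappa^3$.

Let $t$ be the least positive integer with $k=\binom{d+t}{t}\ge\kappa$. Since $\binom{d+h}{h}\ge(\frac{d+h}{h})^h\ge h^h$, we have $t\le h$. By the minimality of $t$ (or because $\kappa\ge1$, if $t=1$),
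\[
k=\frac{d+t}{t}\binom{d+t-1}{t-1}\le h^2\kappa .
\]
The code of Theorem~\ref{thm:code} thus has dimension at least $K$ and length
\[
N\le K\cdot h^{2q}\cdot h^{O(h)}=K\cdot h^{O(h)}\le q^{O(q)}\cdot K^{1+O(1/q)} .
\]
Any $K$-dimensional subcode inherits the distance bound and the corrector.
\end{proof}

It remains to prove Theorem~\ref{thm:code}.

\subsection{Constructing the composed code}

Let $n=8mk$ and $\gamma=1/(4m)$.

\begin{lemma}\label{lem:points}
There are points $s_1,\dots,s_n\in\F^t$ such that every nonzero $Q\in V$ satisfies $Q(s_e)=0$ for at most $\gamma n$ indices $e\in[n]$. Random points have this property with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
Note that $\gamma n=2k$, that $\binom{n}{2k}\le(11m)^{2k}$, and that $(11md)^2\le121h^6\le|\F|/2$. A fixed nonzero $Q$ vanishes at $2k$ or more of the random points with probability at most
\[
\binom{n}{2k}\Big(\frac d{|\F|}\Big)^{2k}\le\Big(\frac{11md}{|\F|}\Big)^{2k}\le(2|\F|)^{-k} .
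\]
Take a union bound over $V$, which has $|\F|^k$ elements.
\end{proof}

Fix such points. A message is a polynomial $P(x_1,\dots,x_m)$ over $\F$, where each $x_i$ is a group of $t$ variables and $P$ has total degree at most $d$ in each group. These polynomials form a space of dimension $k^m$ over $\F$.

A \emph{slice} $\sigma$ is an axis-parallel line in the grid $[n]^m$. It is given by a direction $i\in[m]$ and values $e_\ell\in[n]$ for all $\ell\ne i$. Let $P_\sigma\in V$ be the polynomial in $x_i$ obtained by substituting $x_\ell=s_{e_\ell}$ for all $\ell\ne i$. The code is
\[
C(P)=\big(I(P_\sigma)\big)_{\sigma} .
\]

\paragraph{Parameters of $C$:}
The map $C$ is $\F_2$-linear. There are $mn^{m-1}$ slices and $m\le h$, so the length is at most $m(8mk)^m\cdot h^{O(h)}=k^m\cdot h^{O(h)}$.

For the distance, let $P\ne0$, pick $e\in[n]^m$ at random, and substitute $x_i=s_{e_i}$ for $i=1,\dots,m$ in turn. A nonzero polynomial in $x_i,\dots,x_m$, viewed as a polynomial in the later groups, has a nonzero coefficient in $V$. By Lemma~\ref{lem:points}, it survives the substitution except with probability $\gamma$. Hence $P(s_{e_1},\dots,s_{e_m})\ne0$ with probability at least $1-m\gamma=3/4$. The slice through $e$ in a random direction is uniform, so $P_\sigma\ne0$ for at least $3/4$ of the slices. By Lemma~\ref{lem:I}, $C(P)$ has relative weight at least $\frac34\cdot\frac13=\frac14$. In particular $C$ is injective, and its dimension over $\F_2$ is at least $k^m$.

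\subsection{Local correction algorithm}

By Lemmas~\ref{lem:comp}(b) and~\ref{lem:I}, it suffices to give an $O(m)$-query test that $\frac14$-separates $w$ from $C(P)$ whenever $w=(I(Q_\sigma))_\sigma$ is well-formed and $\frac1{12}$-close to $C(P)$.

If a slice $\sigma$ has direction $i$ and contains the grid point $e$, call $Q_\sigma(s_{e_i})$ the \emph{value of $\sigma$ at $e$}. This value is displayed in the block of $\sigma$. The test at position $j$ is as follows.
\begin{enumerate}
\item Let $\sigma_0$ be the slice whose block contains $j$, and let $i_0$ be its direction. Let $i_1,\dots,i_{m-1}$ be the other directions in increasing order, and pick $i_m\in[m]$ at random.
\item For $r=1,\dots,m$: pick a random grid point $e^{r}$ on $\sigma_{r-1}$, let $\sigma_r$ be the slice through $e^{r}$ in direction $i_r$, and compare the values of $\sigma_{r-1}$ and $\sigma_r$ at $e^{r}$.
\item Accept if no comparison rejects.
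\end{enumerate}

\paragraph{Query complexity:}
The test makes $2m$ non-adaptive queries, so the corrector of Lemma~\ref{lem:comp}(b) makes $O(m)$.

\paragraph{Proof of correctness:}
In the codeword $C(P)$, every slice through $e$ has the value $P(s_{e_1},\dots,s_{e_m})$ at $e$. So codewords are always accepted.

Now let $w$ be well-formed and $\frac1{12}$-close to $C(P)$, with $w_j\ne C(P)_j$. Then $Q_{\sigma_0}\ne P_{\sigma_0}$. The test performs an $m$-step walk with $X=[n]$, claimed functions $\omega\mapsto Q_\sigma(s_\omega)$ and true functions $\omega\mapsto P_\sigma(s_\omega)$. By Lemma~\ref{lem:points}, these agree on at most a $\gamma$ fraction of $X$ whenever $Q_\sigma\ne P_\sigma$.

The $m$ steps resample the coordinates $i_0,\dots,i_{m-1}$, which are all the coordinates of the grid. So $e^{m}$ is a uniform grid point and $\sigma_m$ is a uniform slice. Since $I$ has distance at least $1/3$, we have $Q_\sigma\ne P_\sigma$ for at most a $3\cdot\frac1{12}=\frac14$ fraction of the slices. By Lemma~\ref{lem:walk}, some step is inconsistent with probability at least
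\[
1-m\gamma-\frac14=\frac12 .
\]
The comparison at such a step rejects with probability $1/2$, so the test rejects with probability at least $1/4$. This proves Theorem~\ref{thm:code}. \qed

\section{Concluding remarks and open problems}

The low-degree test enters only in Lemma~\ref{lem:I}, where it shows that an arbitrary word determines a polynomial. We end with two questions.
\begin{enumerate}
\item Can the points of Lemma~\ref{lem:points} be found deterministically in time $h^{O(h)}$? This would make the construction explicit.
\item For constant $q$, the shortest $q$-query RLCCs have length $K^{1+\Theta(1/q)}$. What is the right constant in the exponent? We have not tried to optimize ours.
\end{enumerate}

\begin{thebibliography}{ABSSW26}
\small

\bibitem[ABSSW26]{ABSSW26}
P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan and S.~V. Willumsgaard. A simple algebraic proof of the PCP theorem. arXiv:2608.17429, 2026.

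\bibitem[ALMSS98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.

\bibitem[AS21]{AS21}
V.~R. Asadi and I.~Shinkar. Relaxed locally correctable codes with improved parameters. \emph{ICALP}, 2021. arXiv:2009.07311.

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36(4), 2006.

\bibitem[BLR93]{BLR93}
M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47(3), 1993.

\bibitem[CGS20]{CGS20}
A.~Chiesa, T.~Gur and I.~Shinkar. Relaxed locally correctable codes with nearly-linear block length and constant query complexity. \emph{SODA}, 2020.

\bibitem[DGG19]{DGG19}
I.~Dinur, O.~Goldreich and T.~Gur. Every set in P is strongly testable under a suitable encoding. \emph{ITCS}, 2019.

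\bibitem[FS95]{FS95}
K.~Friedl and M.~Sudan. Some improvements to total degree tests. \emph{ISTCS}, 1995. Corrected version: arXiv:1307.3975.

\bibitem[GGS25]{GGS25}
G.~Goldberg, T.~Gur and S.~Saraogi. Nearly tight lower bounds for relaxed locally decodable codes via robust daisies. arXiv:2511.21659, 2025.

\bibitem[GGS26]{GGS26}
G.~Goldberg, T.~Gur and S.~Saraogi. Lower bounds for adaptive relaxed locally decodable codes via the capped Horvitz--Thompson estimator. arXiv:2611.04678, 2026.

\bibitem[GL21]{GL21}
T.~Gur and O.~Lachish. On the power of relaxed local decoding algorithms. \emph{SIAM J. Comput.} 50(2), 2021.

\bibitem[GMWZ25]{GMWZ25}
T.~Gur, D.~Minzer, G.~Weissenberg and K.~Z. Zheng. 3-query RLDCs are strictly stronger than 3-query LDCs. arXiv:2512.12960, 2025.

\bibitem[Gol24]{Gol24}
O.~Goldreich. On the relaxed LDC of BGHSV: A survey that corrects the record. ECCC TR24-078, 2024.

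\bibitem[GRR20]{GRR20}
T.~Gur, G.~Ramnarayan and R.~D. Rothblum. Relaxed locally correctable codes. \emph{Theory of Computing} 16(18), 2020.

\bibitem[GS06]{GS06}
O.~Goldreich and M.~Sudan. Locally testable codes and PCPs of almost-linear length. \emph{J. ACM} 53(4), 2006.

\bibitem[KM24]{KM24}
V.~M. Kumar and G.~Mon. Relaxed local correctability from local testing. \emph{STOC}, 2024.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}, 2000.

\bibitem[Par20]{Par20}
O.~Paradise. Smooth and strong PCPs. \emph{ITCS}, 2020.

\bibitem[RS96]{RS96}
R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.

\end{thebibliography}
\end{document}
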